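\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Algebraic solitons of the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every real algebraic self-shrinker in $\R^3$ is a plane, a round sphere or a round cylinder, and that every real algebraic self-expander or translator in $\R^3$ is a plane. The argument combines Newton polygons at infinity with a Liouville lemma for the complex curve shortening flow.
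\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $\Sigma$ be a connected smooth surface immersed in $\R^3$, with local unit normal $\nu$ and mean curvature $H=\operatorname{div}_\Sigma\nu$. We study the equations
\begin{align}
H&=\sigma\langle x,\nu\rangle, &&\sigma\in\R\setminus\{0\},\label{eq:hom}\\
H&=-\langle e,\nu\rangle, &&e\in\R^3\setminus\{0\}.\label{eq:trans}
\end{align}
Solutions of \eqref{eq:hom} are self-shrinkers of the mean curvature flow if $\sigma>0$ and self-expanders if $\sigma<0$. Solutions of \eqref{eq:trans} are translators. Many such solitons have been constructed by shooting, gluing and limiting arguments \cite{Angenent,KKM,HIMW}. The question is whether any of them, other than planes, spheres and cylinders, satisfies a polynomial equation. The standard shrinkers were characterized by Huisken \cite{Huisken} and Colding and Minicozzi \cite{CM} through the sign of $H$, and by Brendle \cite{Brendle} through embeddedness and genus. An algebraic surface need not satisfy any of these hypotheses.

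The same question has been studied for nonzero constant mean curvature. Perdomo \cite{Perdomo} excluded cubic surfaces, and Perdomo and Tkachev \cite{PT} excluded cubic hypersurfaces. Barbosa and do Carmo \cite{BdC} showed that spheres and cylinders are the only examples in $\R^3$ whose real zero set is nonsingular, and Barreto, Fontenele and Hartmann \cite{BFH} excluded nonsingular examples of odd degree in every dimension. For zero mean curvature, Li, Ma and Zhu \cite{LMZ} recently proved that polynomial graphs are flat. We know of no earlier treatment of the question for solitons. Here we answer it in $\R^3$, in every degree and with arbitrary singularities.

We call $\Sigma$ \emph{algebraic} if a nonzero polynomial vanishes on a nonempty open subset of $\Sigma$.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a connected algebraic surface immersed in $\R^3$.
\begin{enumerate}[label=\textup{(\alph*)}]
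\item If $\Sigma$ satisfies \eqref{eq:hom} with $\sigma>0$, then it lies in a plane through the origin, in the sphere of radius $\sqrt{2/\sigma}$ about the origin, or in a round cylinder of radius $\sqrt{1/\sigma}$ whose axis contains the origin.
\item If $\Sigma$ satisfies \eqref{eq:hom} with $\sigma<0$, then it lies in a plane through the origin.
\item If $\Sigma$ satisfies \eqref{eq:trans}, then it lies in a plane parallel to $e$.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement is local, so $\Sigma$ need not be complete or embedded. In particular, no open piece of Angenent's torus, or of any other closed immersed self-shrinker in $\R^3$ except the round sphere, is algebraic. The conditions $\sigma\ne0$ and $e\ne0$ are needed, since Enneper's minimal surface is algebraic.
\end{remark}

\begin{remark}
We do not settle the question for hypersurfaces of $\R^n$, $n\ge4$. The list must be longer there, because every algebraic minimal cone solves \eqref{eq:hom}.
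\end{remark}

The proof takes place in $\CC^3$ and concentrates on null tangent directions. These are also central in \cite{LMZ}, and in the work of Bialy and Mironov \cite{BM} and Glutsyuk \cite{Glutsyuk} on algebraic billiards. Section~\ref{sec:newton} classifies algebraic curve shortening flows (Lemma~\ref{lem:csf}) and uses them to restrict the Newton polygons of a soliton (Lemma~\ref{lem:newton}). Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} by examining each possible behavior at infinity.

\section{A Newton polygon lemma}\label{sec:newton}

Write $x\cdot x'$ for the complex bilinear extension of the inner product. A nonzero vector $v$ is \emph{null} if $v\cdot v=0$, and a plane is null if its normal is. We use the coordinates
\[
z=x_1+ix_2,\qquad w=x_1-ix_2,\qquad y=x_3,\qquad\text{so that}\quad x\cdot x=zw+y^2.
\]

Let $\Sigma$ be an algebraic soliton. It is real analytic \cite{Morrey}, so it is a Zariski dense subset of an irreducible surface $X=\{P=0\}\subset\CC^3$. The irreducible polynomial $P$ can be taken real, so $\nabla P\cdot\nabla P$ does not vanish identically on $X$. The soliton equation is an algebraic identity and therefore holds on $X$. In the \emph{homothetic case} \eqref{eq:hom} we arrange $\sigma=1/2$ by a real or imaginary dilation. In the \emph{translating case} \eqref{eq:trans} we arrange $e=(0,0,1)$. The resulting equations are preserved by $O(3,\CC)$ in the first case, and by $O(2,\CC)$ and complex translations of $(x_1,x_2)$ in the second. We call these maps \emph{symmetries}. In the rest of this section $X$ need not be real.

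The surfaces $\sqrt{-t}\,X$, respectively $X+te$, move by mean curvature. That is, at a general point of their spacetime track, every local defining function $f$ satisfies
\begin{equation}\label{eq:mcf}
f_t=\Delta f-\frac{\nabla f\cdot\nabla Q}{2Q},\qquad Q=\nabla f\cdot\nabla f\ne0.
\end{equation}
Let $d=\deg P$, and let $P_d$ be the homogeneous part of degree $d$. Define a polynomial $F$ and a sign $\ell$ by
\[
\begin{aligned}
F(x,-s^2)&=s^dP(x/s)\cdot(-s)^dP(-x/s), &\quad \ell&=1 &\quad&\text{in the homothetic case},\\
F(x_1,x_2,t)&=P(x_1,x_2,-t), & \ell&=-1 &&\text{in the translating case}.
\end{aligned}
\]
The track is $\{F(x,t)=0\}$, respectively $\{F(x_1,x_2,t-y)=0\}$. In the homothetic case $F(x,0)=P_d(x)^2$, and $F$ is homogeneous when $t$ is given degree two.

By \eqref{eq:mcf}, every root $z=\varphi$ of $F$, viewed as an algebraic function of the other variables, satisfies
\begin{equation}\label{eq:null}
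\varphi_t=\frac{Q_w}{Q}+\varphi_{yy}-\frac{\varphi_yQ_y}{2Q},
\qquad Q=\varphi_y^2-4\varphi_w\ne0.
\end{equation}
Likewise, every root $x_2=\psi$ satisfies
\begin{equation}\label{eq:graph}
\psi_t=\psi_{11}+\psi_{yy}-\frac{\psi_1Q_1+\psi_yQ_y}{2Q},
\qquad Q=1+\psi_1^2+\psi_y^2\ne0,
\end{equation}
where the subscript $1$ denotes $\partial/\partial x_1$. In the translating case, $\partial_y$ always stands for $-\partial_t$.

We use two classical facts. The first is the Newton--Puiseux theorem \cite[Chapter~IV]{Walker}. Consider a polynomial in one variable whose coefficients are Puiseux series of nonnegative order in a parameter $\eps$, over an algebraically closed field of characteristic zero. If its reduction at $\eps=0$ is nonzero, then a root of the reduction of multiplicity $m$ is the constant term of exactly $m$ Puiseux roots, counted with multiplicity. Our coefficient field is always the field of algebraic functions of the remaining variables. Since derivations extend uniquely to algebraic extensions, \eqref{eq:null} and \eqref{eq:graph} hold for Puiseux roots, with termwise differentiation. A logarithmic derivative with respect to a coefficient variable has nonnegative order, and its constant term is the logarithmic derivative of the leading coefficient.

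The second fact concerns Hermite's equation
\begin{equation}\label{eq:hermite}
2t\,\eta''(\xi)+\xi\,\eta'(\xi)=\mu\,\eta(\xi),\qquad t\ne0.
\end{equation}
Its solutions are entire. Hence a nonzero algebraic solution is a polynomial, and then $\mu$ is its degree.

Without the $y$-derivatives, \eqref{eq:null} is the curve shortening flow in the metric $dz\,dw$. Its algebraic solutions are static lines and shrinking circles.

\begin{lemma}\label{lem:csf}
Let $\varphi(w,t)$ be an algebraic function over an algebraically closed field $K$ of characteristic zero, with $\varphi_w\ne0$ and $\varphi_t=\varphi_{ww}/\varphi_w$. Then, with constants in $K$,
\[
\varphi=\alpha w+\beta\qquad\text{or}\qquad(\varphi-z_0)(w-w_0)=-2(t-t_0).
\]
\end{lemma}

\begin{proof}
Let $L$ be the algebraic closure of $K(t)$, and consider the curve $z=\varphi$ over $L$. We show that
\[
\frac{\varphi_{ww}^2}{\varphi_w^3}=\frac{\omega^2}{dz\,dw},\qquad \omega=d\log\frac{dz}{dw},
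\]
has no poles. At a given place, expand $z$ and $w$ in $L((s))$, and let a dot denote differentiation of the coefficients in $t$. Since $\dot z=\varphi_t+\varphi_w\dot w$, the equation reads
\begin{equation}\label{eq:omega}
\omega=\dot z\,dw-\dot w\,dz.
\end{equation}
Put $A=\ord dz$ and $B=\ord dw$; neither equals $-1$. The form $\omega$ has at most a simple pole, with residue $A-B$. So there is nothing to prove if $A+B\le-2$. If $A,B\ge0$, then \eqref{eq:omega} gives $\ord\omega\ge\min(A,B)\ge0$. Hence $A=B$, and again there is no pole.

Up to exchanging $z$ and $w$, the remaining case is $A\le-2$ and $A+B\ge-1$. Then $z=O(s^{A+1})$ and $w=w_*+O(s^{B+1})$ with $w_*\in L$. By \eqref{eq:omega}, the form $\omega+\dot w_*\,dz$ is regular, so $\omega$ has no residue. This contradicts $A\ne B$.

Thus $\varphi_{ww}^2/\varphi_w^3\in L$, so $\varphi_w^{-1/2}$ is affine in $w$. Hence $\varphi$ is affine in $w$ or equals $z_0+c/(w-w_0)$, with coefficients in $L$ and $c\ne0$. The equation becomes $\varphi_t=0$ in the first case and $\varphi_t=-2/(w-w_0)$ in the second. Comparing coefficients finishes the proof.
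\end{proof}

For rational $a,b,c$, give $z,w,y,t$ the weights $a,b,0,c$. The sum of the terms of least weight in a polynomial $G$ is its \emph{initial form} $\ini G$. Let $F_j$ be the coefficient of $t^j$ in $F$.

\begin{lemma}\label{lem:newton}
In the homothetic case let $j=0$. In the translating case let $j$ be the degree in $t$ of the part of $F$ of highest degree in $(x_1,x_2)$. Let $\Gamma$ be the plane curve $\{F_j=0\}$, where we set $y=1$ in the homothetic case.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ell c\ge0$ and $c\ge a+b$, then the coefficient of $t^j$ in $\ini F$ is $\ini F_j$.
\item There is no branch of $\Gamma$ on which $z$ and $w$ have finite orders $a$ and $b$ with $\ell(a+b)>0$ and $ab(a-b)\ne0$.
\item Suppose that $x_2\sim\alpha x_1^\gamma$, $\alpha\ne0$, on a branch of $\Gamma$, where $x_1\to0$ and $\gamma>1$ if $\ell=1$, while $x_1\to\infty$ and $\gamma<1$ if $\ell=-1$. Then $\gamma$ is a nonnegative integer.
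\item If $x_2$ divides $F_j$, then it divides $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell c>0$ and $c\ge a+b$. Every root $z=\varphi_0$ of $\ini F$ is the constant term of a Puiseux root $\varphi$ of $F(\eps^az,\eps^bw,y,\eps^ct)$. In both cases \eqref{eq:null} rescales to
\begin{equation}\label{eq:scaled}
\varphi_t=\eps^{c-a-b}\,\frac{Q_w}{Q}+\eps^{|c|}\Bigl(\varphi_{yy}-\frac{\varphi_yQ_y}{2Q}\Bigr),
\qquad Q=\eps^{a+b-c+|c|}\varphi_y^2-4\varphi_w.
\end{equation}

(i) Suppose first that $c>a+b$. Then $\partial_t\varphi_0=0$, so each irreducible factor of $\ini F$ that involves $z$ is free of $t$. By symmetry, so is each factor that involves $w$. The other factors are weighted homogeneous polynomials in $y$ and $t$, and $c\ne0$. Hence only one power of $t$ occurs in $\ini F$.

This power is the same for all rational weights in the convex cone $\{\ell c>0,\ c>a+b\}$. Indeed, along a segment the initial form changes only at finitely many rational points, and at such a point it contains the terms of the initial forms on both sides. The power is $t^j$, as one sees by taking $c$ large if $\ell=1$, and $c=-1$ with $a=b$ very negative if $\ell=-1$. Thus the least weights of $F$ and of $t^jF_j$ agree on the cone. By continuity they agree on its closure, which is (i).

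(ii) Take $c=a+b$, and let $Q_0$ be the leading coefficient of $Q$. By \eqref{eq:scaled} and the weighted homogeneity of $\ini F$,
\[
\partial_t\varphi_0=\frac{\partial_wQ_0}{Q_0},\qquad
a\varphi_0=bw\,\partial_w\varphi_0+ct\,\partial_t\varphi_0.
\]
Suppose that $\partial_w\varphi_0=0$. Since a nonconstant exponential of $w$ is not algebraic, the first equation gives $\partial_t\varphi_0=0$, and then the second gives $\varphi_0=0$. Otherwise $Q_0=-4\partial_w\varphi_0$, and Lemma~\ref{lem:csf} applies. The second equation excludes $\varphi_0=\alpha w+\beta$, because $a\ne b$, and it forces $z_0=w_0=t_0=0$, because $abc\ne0$.

The same holds with $z$ and $w$ exchanged. Therefore $\ini F$ is a monomial times a power of $zw+2t$, and by (i), $\ini F_j$ is a monomial. On the other hand, the leading coefficients of $z$ and $w$ on a branch as in (ii) would be a zero of $\ini F_j$ with nonzero coordinates. This proves (ii).

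(iii), (iv) Now give $x_1,x_2,y,t$ the weights $\ell,\beta,0,c$, with $\beta>\ell$ and $2\ell\le c\le2\ell+\frac12$. After rescaling, $\psi_1$ and $\psi_y$ in \eqref{eq:graph} carry positive powers of $\eps$, and $\psi_{1y}$ and $\psi_{yy}$ carry higher powers than $\psi_{11}$. So each root $x_2=\psi_0$ of $\ini F$ is the constant term of a solution of
\begin{equation}\label{eq:heat}
\psi_t=\eps^{c-2\ell}\bigl(\psi_{11}+\text{terms of positive order}\bigr).
\end{equation}
Fix $c>2\ell$. Then $\partial_t\psi_0=0$, so $\ini F=G_1G_2$, with $G_1$ free of $t$ and $G_2$ free of $x_2$. A small change of $\beta$ only discards terms of $G_1$. Hence the set of powers of $t$ in $\ini F$ does not depend on $\beta$. At $\beta=\ell$ the weights are those of (i) with $a=b=\ell$, where only $t^j$ occurs. Thus $\ini F=t^j\ini F_j$ for all $\beta\ge\ell$. Taking $\beta$ large gives (iv).

Finally, let $c=2\ell$ and $\beta=\ell\gamma$. By continuity, the coefficient of $t^j$ in $\ini F$ is still $\ini F_j$, which is not a monomial because of the given branch. So $\ini F$ has a root $\psi_0\ne0$. By \eqref{eq:heat} it solves the heat equation, and homogeneity gives $\gamma\psi_0=x_1\partial_1\psi_0+2t\,\partial_t\psi_0$. Hence $\psi_0$ solves \eqref{eq:hermite} with $\mu=\gamma$, which proves (iii).
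\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write a root of $F$ as $z=u/w$, and put $D=w\partial_w$. Equation \eqref{eq:null} becomes
\begin{equation}\label{eq:u}
u_t=-2+\frac{Dq}{q}+u_{yy}-\frac{u_yq_y}{2q},\qquad q=u_y^2+4u-4Du\ne0.
\end{equation}
In the homothetic case we also have
\begin{equation}\label{eq:euler}
Du+yu_y+2tu_t=2u,
\end{equation}
and $q$ satisfies the same identity.

For the weights $(a,b,c)=(1,-1,0)$, write $\ini F=w^nG(zw,y,t)$, with $n\in\mathbb Z$ and $G$ a polynomial. Every root $u_0$ of $G(\,\cdot\,,y,t)$ is the constant term of a Puiseux series $u$ in $1/w$ such that $u/w$ is a root of $F$. Let $q_0w^{-k}$, $k\ge0$, be the leading term of $q$. The constant term of \eqref{eq:u} is
\begin{equation}\label{eq:u0}
\partial_tu_0=-2-k+\partial_y^2u_0-\frac{\partial_yu_0\,\partial_yq_0}{2q_0}.
\end{equation}
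If $(\partial_yu_0)^2+4u_0\ne0$, then this function is $q_0$, and $k=0$.

\step{Step 1: translators.}
A horizontal plane is not a translator, so $F$ has positive degree in $(x_1,x_2)$, and so does $F_j$. Choose a branch of $\Gamma$ at infinity. Symmetries do not change $j$, so they act on $\Gamma$ in the obvious way.

Suppose that the direction of the branch is not null. After a rotation, $x_1\to\infty$ and $x_2=o(x_1)$. By Lemma~\ref{lem:newton}(iii), $x_2$ has a finite limit, which we translate to $0$. By (iii) again, $x_2$ vanishes identically on the branch. Then $x_2$ divides $F$ by (iv), and $X$ is a plane parallel to $e$.

Otherwise we may assume that $w\to\infty$ and $z=o(w)$. Lemma~\ref{lem:newton}(ii) excludes $z\sim\alpha w^\gamma$ with $0<|\gamma|<1$. So $z$ has a finite limit, and after translating this limit to $0$ we have $z=O(1/w)$. For the weights $(1,-1,0)$, the form $\ini F_j$ then vanishes at $(z,w)=(\lim zw,1)$, so it involves $z$. By (i), so does $\ini F$. Hence \eqref{eq:u0} has an algebraic solution $u_0(t)$:
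\[
u_0'=-2-k+u_0''-\frac{u_0'q_0'}{2q_0}.
\]
Expand at $t=\infty$. The last two terms are $O(u_0'/t)$, so $u_0'\to-2-k$. It follows that $k=0$ and $q_0=(u_0')^2+4u_0\sim-8t$, and also that $u_0''=o(1/t)$. Therefore
\[
u_0'=-2+\frac1t+o\Bigl(\frac1t\Bigr).
\]
This is impossible, since the derivative of a Puiseux series has no term in $1/t$. (The obstruction is the logarithm in the expansion of rotational translators \cite{CSS}.) Part (c) is proved.

From now on we are in the homothetic case, so $F_0=P_d^2$.

\step{Step 2: if $x\cdot x$ divides $P_d$, then $X$ is a sphere.}
The root $z=-y^2/w$ of $F_0$ lifts to a root of $F$ with $u=-y^2+\delta$, where $\delta$ is a Puiseux series in $t$ of order $r>0$. By \eqref{eq:u} and \eqref{eq:euler},
\begin{equation}\label{eq:delta}
\delta_t=-2-\frac{2tq_t}{q}+\delta_{yy}-\frac{\delta_yq_y}{2q},
\qquad q=8t\delta_t-4\delta+\delta_y^2.
\end{equation}
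In particular $\delta\ne0$. The right side of the equation has nonnegative order, so $r\ge1$. Then $q$ has order $r$, and the right side has constant term $-2-2r\ne0$. Hence $r=1$, and $\delta$ begins with $-4t$.

Suppose that there is a next term $\eta t^m$, with $\eta\ne0$ and $m>1$ rational. Then
\[
q=-16t+(8m-4)\eta t^m+\cdots,\qquad
\frac{tq_t}{q}=1-\frac{(m-1)(2m-1)}{4}\,\eta t^{m-1}+\cdots.
\]
The coefficient of $t^{m-1}$ in \eqref{eq:delta} gives $2m^2-5m+1=0$, which has no rational root. So $\delta=-4t$, and $X=\{x\cdot x=4\}$.

\step{Step 3: if $P_d$ vanishes on a null plane, then $X$ is a cylinder.}
After a rotation, $z$ divides $P_d$. By Lemma~\ref{lem:newton}(i), $G(u,y,0)$ is nonzero and divisible by $u$. So $G$ has a root $u_0$ that is zero or has positive order in $t$. By \eqref{eq:u0}, the function $v=u_0+(2+k)t$ satisfies
\[
v_t=v_{yy}-\frac{v_y\,\partial_yq_0}{2q_0}.
\]
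If $v\ne0$ had order $r>0$ in $t$, the left side would have order $r-1$ and the right side order at least $r$. Thus $v=0$. It follows that $k=0$ and $u_0=-2t$.

Now let $u$ and $\tilde u$ be distinct Puiseux series in $1/w$ with constant term $-2t$, both solving \eqref{eq:u} and \eqref{eq:euler}. Let $\eta(y,t)w^{-m}$, $m>0$, be the leading term of $u-\tilde u$. Both $q$ and $\tilde q$ have constant term $-8t$, and $q-\tilde q$ has leading term $4(1+m)\eta w^{-m}$. Subtracting the equations, we get
\[
\eta_t=\eta_{yy}+\frac{m(m+1)}{2t}\,\eta,\qquad y\eta_y+2t\eta_t=(2+m)\eta.
\]
So $\eta$ solves \eqref{eq:hermite} in $y$, with $\mu=2-m^2$. Since $m$ is a positive rational number, $m=1$, and then $\eta=\alpha ty$ with $\alpha\in\CC$.

Comparison with $\tilde u=-2t$ shows that our root has the form $u=-2t+\alpha ty/w+o(1/w)$, possibly with $\alpha=0$. The shrinking cylinder $x\cdot x-(y+\lambda z)^2=-2t$ has the root $\tilde u=-2t-4\lambda ty/w+o(1/w)$. For $\lambda=-\alpha/4$, a second comparison gives $u=\tilde u$. Hence $X=\{x\cdot x-(n\cdot x)^2=2\}$ for some $n\in\CC^3$ with $n\cdot n=1$.

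\step{Step 4: in the remaining case, $X$ is a surface of revolution.}
Assume that $P_d$ vanishes neither on $\{x\cdot x=0\}$ nor on a null plane. Let $C\subset\mathbb P^2$ be a component of $\{P_d=0\}$, parametrized locally by $x(s)\in\CC^3$, and put $N=x\times x'$. By biduality, a curve all of whose tangent lines touch the conic $\{x\cdot x=0\}$ is that conic or one of its tangents. Hence $N\cdot N\not\equiv0$. The squared geodesic curvature
\[
\kappa^2=\frac{(x\cdot x)^3\det(x,x',x'')^2}{(N\cdot N)^3}
\]
is a rational function on $C$, invariant under $O(3,\CC)$. We claim that it has no poles.

Consider first a branch centered off the conic. Rotate its center to $z=w=0$, $y=1$. Then $z$ and $w$ have finite positive orders, which are equal by Lemma~\ref{lem:newton}(ii). So the tangent is not null, and after a rotation $x_2=o(x_1)$. By (iii), $x_2=O(x_1^2)$. With $x_1$ as parameter, $x\cdot x$ and $N\cdot N$ tend to $1$ and $x''$ is bounded. Thus $\kappa^2$ is bounded.

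Consider next a branch centered on the conic. Rotate its center to $z=y=0$, and normalize $w=1$. If $y\equiv0$, then $C$ is a line and $\kappa=0$. Otherwise take $y$ as parameter, and put $\rho=x\cdot x=z+y^2$. Up to a constant factor,
\[
\kappa^2=\frac{\rho^3(\rho''-2)^2}{\bigl(\rho-(\rho')^2/4\bigr)^3}.
\]
Let $\rho\sim\alpha y^\gamma$, with $\alpha\ne0$ and $\gamma>0$. If $\gamma<2$, then $\kappa^2=O(y^{2-\gamma})$. If $\gamma>2$, or if $\gamma=2$ and $\alpha\ne1$, then $\rho''$ is bounded and the denominator is comparable to $\rho^3$. If $\gamma=2$ and $\alpha=1$, then $z$ has a finite order $\gamma'>2$ in $y$. In the chart $y=1$, the orders of $z$ and $w$ are then proportional to $\gamma'-1$ and $-1$, contrary to (ii). This proves the claim.

So $\kappa$ is constant. Normalize $x\cdot x=x'\cdot x'=1$ near a general point. The Frenet equations show that $n=\kappa x+N$ is a nonzero constant vector and that $x'=n\times x$. Hence $C$ is invariant under the one-parameter subgroup of $SO(3,\CC)$ generated by $n$.

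We transfer this invariance to $X$ by a formal version of the uniqueness of conical ends, proved for embedded shrinkers by L.~Wang \cite{Wang}. Choose coordinates in which the cone over $C$ is a graph $x_2=\psi_0$. Since $N\cdot N\not\equiv0$, we have $1+(\partial_1\psi_0)^2+(\partial_y\psi_0)^2\ne0$. Then \eqref{eq:graph} has at most one Puiseux solution in $t$ with constant term $\psi_0$. Indeed, if two solutions differed at order $r>0$, the left sides would differ at order $r-1$ and the right sides at order at least $r$.

Apply this to the roots of $s^dP(x/s)$, $s=\sqrt{-t}$, which are distinct because $P$ is irreducible. It follows that $C$ has multiplicity one in $P_d$, and that $X$ is the only irreducible algebraic solution whose leading form vanishes on $C$. So $X$ is invariant under the subgroup generated by $n$. The vectors that generate rotations preserving $X$ form a complex subspace of $\CC^3$. This subspace is closed under conjugation, because $X$ is a dilate of a real surface. It therefore contains a real unit vector, which we take as the $y$-axis.

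\step{Step 5: this surface of revolution is a plane.}
As $P$ is divisible by neither $z$ nor $w$, it is a polynomial in $zw$ and $y$. By Step~4, $P_d$ has no repeated factor. Up to a constant,
\[
P_d=y^h\prod_i(zw-c_iy^2),\qquad h\in\{0,1\},
\]
with distinct $c_i\notin\{0,-1\}$. Put $r=x_1$. Let $Y$ be an irreducible component of the meridian $X\cap\{x_2=0\}$, of degree $m$ and geometric genus $g$. It meets the line at infinity transversally, in $m$ directions that are neither null nor along the axis. Thus $ds^2=dr^2+dy^2$ has $m$ poles of order four, and $r$ has $m$ zeros, counted with multiplicity, all at finite points.

Write $(dr,dy)=(\cos\theta,\sin\theta)\,ds$. Equation \eqref{eq:hom} becomes
\begin{equation}\label{eq:meridian}
\frac1{2i}\,d\log\frac{dr+i\,dy}{dr-i\,dy}=d\theta=\frac{r\,dy-y\,dr}{2}-\frac{dy}{r}.
\end{equation}
At a finite place of $Y$, let $A$ and $B$ be the orders of $dr+i\,dy$ and $dr-i\,dy$, and let $a=\ord r$. By \eqref{eq:meridian}, $dy/r$ has at most a simple pole, and $A-B=-2i\Res(dy/r)$. We claim that
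\begin{equation}\label{eq:order}
\ord ds^2=A+B\le2a.
\end{equation}

If $a=0$, then $A=B$, so the tangent is not null. As a graph over its tangent line, the branch solves a holomorphic second-order ODE. It is therefore smooth, and $A=B=0$. If $a>0$ and $A=B$, then $dy/r$ is regular, and $A+B=2a-2$.

If $a>0$ and $A\ne B$, then $dy/dr\to\pm i$. So $|A-B|=2a$ and $A+B=4a-2$. In this case $p=r\sin\theta$ has a finite nonzero limit, and \eqref{eq:meridian} gives
\[
\frac{dy}{dr}=\frac{p}{\sqrt{r^2-p^2}},\qquad
\frac{dp}{dr}=\frac{rp-y\sqrt{r^2-p^2}}{2}.
\]
This system is holomorphic near the limit point, so $y$ is a holomorphic function of $r$. Hence $a=1$ and $\{A,B\}=\{0,2\}$, which completes the proof of \eqref{eq:order}.

Summing the orders of the quadratic differential $ds^2$ over all places, we obtain
\[
4g-4\le-4m+2m,
\]
so $m\le2$. If $m=2$, equality holds in \eqref{eq:order} at every finite place. Then $\{A,B\}=\{0,2\}$ on the axis, so a line has contact of order three with an irreducible conic, which is impossible. Hence $Y$ is a line that crosses the axis, and $d\theta=0$. By \eqref{eq:meridian}, $dy/r$ is regular at the crossing. This forces $dy=0$, and then $y=0$. So $X$ is the plane $\{y=0\}$.

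It remains to undo the dilation. The original surface is a plane through the origin, or $\{\sigma\,x\cdot x=2\}$, or $\{\sigma(x\cdot x-(n\cdot x)^2)=1\}$ with $n\cdot n=1$. Since it is defined over $\R$, the matrix $n\otimes n$ is real, and so $n$ is real. The last two surfaces have real points only if $\sigma>0$. This proves (a) and (b).
\end{proof}

\end{document}
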